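\documentclass[aps,10pt,prd,twocolumn,amsmath,amssymb,nofootinbib,a4paper]{revtex4-1}

\usepackage[breaklinks]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\om}{\omega}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\eV}{\,\text{eV}}
\newcommand{\PeV}{\,\text{PeV}}

\begin{document}

\title{What cosmic photons and neutrinos reveal about superluminal gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gravitational-wave data bound the mass scale in a superluminal graviton dispersion relation $\om^2=k^2(1+k^n/M^n)$ only at the level of $1\GeV$ for $n=1$ and $0.1\eV$ for $n=2$, and gravitational Cherenkov radiation gives no bound for this sign. We compute the one-loop energy shift of photons and fermions for an arbitrary $\om(k)$, without expanding in $\om-k$, and prove that all superluminal modes contribute with the same sign to photon decay and to neutrino splitting. This yields two sum rules on $\om(k)$. If only the graviton is modified, and the modification persists at weak coupling up to $10^{11}\GeV$, the observation of PeV photons requires $M>9\times10^{10}\GeV$ for every $n>0$. Under these assumptions, the bounds for $n=1$ and $n=2$ improve by about 12 and 21 orders of magnitude. If the power law extends further, up to its strong-coupling scale, the neutrino KM3-230213A gives $M\gtrsim10^{14}\GeV$ for $1\leq n\leq2$, even when the limiting speeds of matter are tuned by hand.
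\end{abstract}

\maketitle

Ten years after GW150914 \cite{Abb16}, catalogs of compact-binary mergers have been joined by the detection of photons above $1\PeV$ \cite{LHAASO} and of a neutrino near $220\PeV$ \cite{KM3}. All of these data bear on the question of whether quantum gravity deforms the dispersion relation of the graviton. In units $\hbar=c=1$, the usual parametrization is
\be\label{power}
\om^2=k^2\left(1+b\,\frac{k^n}{M^n}\right),\qquad b=\pm1\,,\quad n>0\,,
\ee
and we denote the phase velocity by
\be
u(k):=\frac{\om(k)}{k}\,.
\ee
Arzano and Calcagni \cite{AC} considered the case where only the gravity sector is modified, so that limits on photon dispersion do not apply directly. They found that GW150914 gives $M>4\times10^4\eV$ for $n=1$ and $M\gtrsim10^{-4}\eV$ for $n=2$, and that it places $M$ above $10\,\text{TeV}$ only for
\be\label{old}
0<n<0.68\,,
\ee
or $n<0.76$ with the frequency used in Ref.~\cite{YYP}. Catalog analyses \cite{GWTC3,Baka,GWTC4} now reach roughly $|u^2-1|\lesssim10^{-22}$ near $100\,\text{Hz}$. In order of magnitude, this means
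\be\label{gw}
M\gtrsim1\GeV\quad(n=1)\,,\qquad M\gtrsim0.1\eV\quad(n=2)\,,
\ee
and the range \Eq{old} still ends below $n=1$.

For $b=-1$, much stronger limits follow from the absence of gravitational Cherenkov radiation by cosmic rays \cite{MN,KT,KY,ACM}. For $b=+1$, ordinary matter cannot radiate in this way and Eq.~\Eq{gw} is the standard constraint. Virtual gravitons, however, transmit Lorentz violation to matter for either sign. Burgess \emph{et al.}\ \cite{Bur} used this fact to bound a constant graviton speed $1+\epsilon$, keeping the logarithmic divergences to second order in $\epsilon$. Pospelov and Shang \cite{PS} computed the leading divergences in the speeds of scalars and photons in Ho\v{r}ava gravity, with the aim of keeping them small by \emph{lowering} $M$. The general naturalness problem was stressed in Ref.~\cite{Col}. The idea of using loops is taken from these works. To turn it into a lower bound on $M$, one must control the region $k\gg M$, where $u-1$ is not small. One must also show that the unknown high-momentum part of $\om(k)$ cannot cancel the rest.

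In this paper, we do both for superluminal relations. We obtain the energy shift of photons and fermions for any function $\om(k)$ and any external momentum, and derive two sum rules, Eqs.~\Eq{sum1} and \Eq{sum2}, whose integrands are nonnegative. The first removes the restriction \Eq{old} altogether and raises the scale from $10\,\text{TeV}$ to about $10^{11}\GeV$. The second survives a tuning of the limiting speeds of all matter fields. Finally, we treat the full dispersion relation proposed in Ref.~\cite{AC}, which turns subluminal at large $k$.

Before starting, we spell out the physical setting, which is more restrictive than the one needed for Eq.~\Eq{gw}. We expand around flat spacetime in the frame where $\om(k)$ is isotropic, identified as usual with that of the microwave background. We make three assumptions.

(A) Only the two tensor modes are modified, in the same way for both helicities. Matter is minimally coupled and its action has no Lorentz-violating term. An example is obtained by adding to the Einstein--Hilbert Lagrangian the term $-(R_{ij}fR^{ij}-\frac38RfR)/(16\pi G)$, where $R_{ij}$ is the spatial Ricci tensor and $f$ is a function of the Laplacian. At quadratic order the scalar and vector perturbations drop out of this term, and $\om^2=k^2+k^4f(k)$.

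(B) The graviton is nowhere subluminal, $u(k)\geq1$.

(C) There is a cutoff above which $\om=k$, and below which $k\,\om(k)\leq\Mpl^2:=(8\pi G)^{-1}$. The product $Gk\om$ compares the Schwarzschild radius of a graviton with its wavelength, so this confines the modification to modes that are weakly coupled.

The function $u(k)$ and the cutoff are otherwise arbitrary. We work to first order in $G$ and to lowest order in the Standard Model couplings.

Let us solve the gravitational constraints and write the tensor part of the spatial metric as $(e^h)_{ij}$, with $h_{ij}$ transverse and traceless. Its mode expansion is
\be
h_{ij}=\sum_\lambda\int\frac{d^3k}{(2\pi)^3}\sqrt{\frac{16\pi G}{\om}}
\left(\epsilon^\lambda_{ij}\,a^\lambda_{\bf k}\,e^{i{\bf k}\cdot{\bf x}}+\text{H.c.}\right),
\ee
with unit polarization tensors, so that
\be\label{h2}
\langle h^2\rangle:=\langle h_{ij}h_{ij}\rangle=\frac{16G}{\pi}\int\frac{k\,dk}{u}\,.
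\ee
The Hamiltonian densities of a Weyl fermion and of the photon are
\begin{align}
\mathcal H_f&=\tfrac12\,\psi^\dagger\big\{(e^{-h/2})_{ij}\,\sigma_i,-i\partial_j\big\}\psi\,,\label{Hf}\\
\mathcal H_\gamma&=\tfrac12\,(e^{h})_{ij}\,(D^iD^j+B^iB^j)\,,\label{Hg}
\end{align}
where $D^i$ is the canonical electric field. We omitted the spin connection, which starts at order $h^2$ and has zero expectation value by parity and isotropy.

At order $G$, two other effects shift the energy of a particle. One is the instantaneous interaction generated by the constraints, which by (A) does not depend on $\om(k)$. The other is a constant shift of the background metric, due to tadpoles or to a different parametrization of $h_{ij}$. It rescales the speeds of all species equally and drops out of the observables below. Now, for $\om=k$ the total self-energy is that of general relativity, which is Lorentz invariant and only renormalizes masses. The Lorentz-violating shift is therefore
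\be\label{diff}
\delta E(p)=\Sigma[\om]-\Sigma[\om=k]\,,
\ee
where $\Sigma$ is computed from Eq.~\Eq{Hf} or \Eq{Hg} alone. By (C) this difference is finite, and no regulator enters.

Let ${\bf q}={\bf p}-{\bf k}$, and let $\xi$ and $\xi'$ be the cosines of the angles that ${\bf p}$ and ${\bf q}$ make with ${\bf k}$. If $|{\bf q},\pm\rangle$ are the eigenspinors of $\bm\sigma\cdot{\bf q}$, then
\[
\sum_\lambda\big|\langle{\bf q},\pm|\sigma_i\epsilon^\lambda_{ij}p_j|{\bf p},+\rangle\big|^2=\frac{p^2}{2}(1-\xi^2)(1\mp\xi\xi')\,.
\]
Second-order perturbation theory gives, for either chirality,
\begin{align}
\Sigma_f={}&\frac{p}{24}\langle h^2\rangle-\int\frac{d^3k}{(2\pi)^3}\frac{2\pi Gp^2(1-\xi^2)}{\om}\nonumber\\
&\times\left[\frac{1-\xi\xi'}{\om+q-p}-\frac{1+\xi\xi'}{\om+q+p}\right].\label{Sf}
\end{align}
The three terms are the $h^2$ vertex, the emission and reabsorption of a graviton, and the Pauli blocking of virtual pairs. For the photon, the overlaps between the helicity vectors along ${\bf p}$ and along ${\bf k}$ have modulus $(1\pm\xi)/2$, and similarly for ${\bf q}$. Virtual pairs are now Bose enhanced, and
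\begin{align}
\Sigma_\gamma={}&\frac{p}{6}\langle h^2\rangle-\int\frac{d^3k}{(2\pi)^3}\frac{\pi Gpq}{\om}\nonumber\\
&\times\left[\frac{T(\xi,\xi')}{\om+q-p}+\frac{T(\xi,-\xi')}{\om+q+p}\right],\label{Sg}
\end{align}
where $T(\xi,\xi')=(1-\xi)^2(1+\xi')^2+(1+\xi)^2(1-\xi')^2$.

The equivalence principle checks the coefficients and signs. For $k,\om\ll p$ one has $\xi'=\xi$, and the emission terms in Eqs.~\Eq{Sf} and \Eq{Sg} coincide. The other two terms give $p\langle h^2\rangle$ times $\frac1{24}+\frac1{40}$ for the fermion and $\frac16-\frac1{10}$ for the photon. Both equal $\frac1{15}$, which is also what one finds by averaging $[p_i(e^{-h})_{ij}p_j]^{1/2}$ over a constant, isotropically distributed $h_{ij}$.

Consider first the part of $\delta E$ linear in $p$, which we write as $(c-1)p$. For $p\ll k$ we have $q\to k$ and $\xi'\to-1$. The integral in Eq.~\Eq{Sf} has no linear term, while $T(\xi,\pm1)$ has angular average $16/3$. Equations \Eq{h2} and \Eq{diff} then give
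\begin{align}
c_f-1&=-\frac{2G}{3\pi}\int_0^\infty dk\,k\,\frac{u-1}{u}\,,\\
c_\gamma-1&=\frac{8G}{3\pi}\int_0^\infty dk\,k\,\frac{u-1}{u(u+1)}\,,
\end{align}
and the observable difference is
\be\label{dc}
c_\gamma-c_f=\frac{2G}{3\pi}\int_0^\infty\! dk\,k\,w(u)\,,\quad w:=\frac{(u-1)(u+5)}{u(u+1)}\,.
\ee
Every superluminal mode makes photons faster than fermions. The effect does not vanish for very stiff modes, since $w\to1$ as $u\to\infty$. Such modes stop fluctuating and no longer compensate the instantaneous interaction, a mechanism identified in Ref.~\cite{PS}.

The terms nonlinear in $p$ are controlled by
\be\label{Ndef}
\cN(p):=\int_p^\infty\frac{dk}{k}\left(1-\frac1u\right).
\ee
For $k<2p$, each term in Eqs.~\Eq{Sf} and \Eq{Sg} is bounded in modulus by its value at $\om=k$. That value is integrable and contributes $O(Gp^3)$. For $k>2p$, the angular integral of the subtracted integrand has an expansion in odd powers of $p/k$, uniformly in $u\geq1$ and with an overall factor $1-1/u$. Hence $\delta E=(c-1)p+O\big(Gp^3[1+\cN(p)]\big)$. At $p\sim1\PeV$, assumption (C) gives $\cN<30$, so the remainder changes the speeds by $O(10^{-25})$ and is negligible. So are the corrections of order $Gm_e^2$ due to the electron mass.

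A photon of energy $E_\gamma$ decays promptly into $e^+e^-$ if $c_\gamma-c_f>2m_e^2/E_\gamma^2$ \cite{CG}. LHAASO has observed a photon of about $1.4\PeV$ \cite{LHAASO}. Taking $E_\gamma=1.2\PeV$ to allow for the energy resolution, we have $c_\gamma-c_f<3.7\times10^{-19}$ and obtain the first sum rule,
\be\label{sum1}
\int_0^\infty dk\,k\,w(u)<\mu^2:=\frac{3\pi m_e^2}{GE_\gamma^2}\approx(1.6\times10^{10}\GeV)^2.
\ee
Since $w\geq0$, any range of momenta where $\om(k)$ is unknown can be dropped from the left-hand side.

To translate this into a bound on $M$, suppose that
\be\label{class}
u^2-1\geq\min\left[(k/M)^n,\,1\right]\qquad\text{for }k<K\,.
\ee
This includes Eq.~\Eq{power} with $b=+1$, but it does not require the power law to hold above $M$. It is enough that the phase velocity does not fall back below its value at $k=M$. For $1<u\leq\sqrt2$, the ratio $w/(u^2-1)=(u+5)/[u(u+1)^2]$ decreases to $0.778$. For $u\geq\sqrt2$, the inequality $w\geq3/4$ is equivalent to $u^2+13u\geq20$, which holds. Thus $w\geq\frac34\min(u^2-1,1)$. If $M<K$, the interval $M<k<K$ alone contributes at least $\frac38(K^2-M^2)$ to Eq.~\Eq{sum1}. In all cases, therefore, $M^2>K^2-\frac83\mu^2$.

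This is a constraint as soon as $K>2.7\times10^{10}\GeV$. We take $K=10^{11}\GeV$, the energy of the most energetic cosmic rays, so that the extrapolation is comparable to the one made in Cherenkov bounds. Then
\be\label{main}
M>9\times10^{10}\GeV\qquad\text{for all }n>0\,.
\ee
One can also keep the whole interval $0<k<K$, which contributes at least $\frac34K^2\min[(K/M)^n,1]/(n+2)$. Whenever the bracket below exceeds 1, this gives
\be\label{main2}
M>K\left[\frac{3K^2}{4(n+2)\mu^2}\right]^{1/n}.
\ee
For $K=10^{11}\GeV$ the bracket is about $29/(n+2)$. Table~\ref{tab} compares the result with the gravitational-wave limits, which remain stronger for $n\lesssim0.7$.

\begin{table}[t]
\caption{\label{tab}Lower bounds on $M$, in GeV, for superluminal gravitons. The gravitational-wave entries are orders of magnitude. The photon column is Eq.~\Eq{main2} with $K=10^{11}\GeV$. The neutrino column is Eq.~\Eq{main3}, which assumes the power law up to $K_*\geq10^{11}\GeV$ but allows for tuned matter speeds.}
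\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & Gravitational waves & Photon & Neutrino\\
\hline
$1$   & $1$        & $9\times10^{11}$ & $8\times10^{14}$\\
$3/2$ & $10^{-7}$  & $4\times10^{11}$ & $7\times10^{14}$\\
$2$   & $10^{-10}$ & $2\times10^{11}$ & $4\times10^{14}$
\end{tabular}
\end{ruledtabular}
\end{table}

Although gravitons obeying (B) cannot cancel Eq.~\Eq{dc}, other physics could. One may relax (A), give each matter field a bare limiting speed, and tune $c_\gamma-c_f$ to zero. Discarding power divergences, as in Ref.~\cite{Bur}, has the same effect. We now derive a bound that is insensitive to any such flavor-blind tuning. It requires the full momentum dependence of $\Sigma_f$.

Set $x=p/k$. In the emission term of Eq.~\Eq{Sf}, replace $\xi$ with the variable $t=(q-p)/k$. Then $|d\xi|=q\,dt/p$ and
\begin{align*}
4x^2(1-\xi^2)&=(1-t^2)[(t+2x)^2-1]\,,\\
4x\,(q/k)(1-\xi\xi')&=(1-t^2)[(t+2x)^2+1]\,.
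\end{align*}
In the pair term use $t=(q+p)/k$, for which the same identities hold with $x\to-x$ and $\xi\xi'\to-\xi\xi'$. The integral in Eq.~\Eq{Sf} becomes $(G/\pi)\int dk\,k^2I_x[(1-t^2)^2/(u^2+ut)]$, where
\begin{align}
I_x[\phi]:={}&\frac{1}{32x^2}\bigg\{\int_{\max(-1,1-2x)}^{1}\!dt\,\phi(t)\,[(t+2x)^4-1]\nonumber\\
&-\int_{\max(1,2x-1)}^{1+2x}\!dt\,\phi(t)\,[1-(t-2x)^4]\bigg\}.\label{Ix}
\end{align}
With $P(t):=(1-t)^2(1+t)$, the subtraction \Eq{diff} factorizes:
\[
\frac{(1-t^2)^2}{1+t}-\frac{(1-t^2)^2}{u(u+t)}=\left(1-\frac1u\right)\left[P+\frac{P}{u+t}\right].
\]
The energy shift of a massless fermion is therefore
\be\label{exact}
\delta E_f=(c_f-1)p+\frac G\pi\int_0^\infty\! dk\,k^2\left(1-\frac1u\right)(\Phi+\Psi)\,,
\ee
where $\Psi(x,u):=I_x[P/(u+t)]$ and
\be\label{Phi}
\Phi(x):=I_x[P]=
\begin{cases}
\frac25x^3-\frac{8}{105}x^5, & x\leq1,\\[4pt]
\frac23x^2-\frac23x+\frac25-\frac{8}{105x^2}, & x\geq1.
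\end{cases}
\ee

The property we need is that \emph{for every $u>1$, both $\Phi/x$ and $\Psi/x$ increase with $x$}. For $\Phi/x$ this follows from Eq.~\Eq{Phi}, the derivative being $\frac45x-\frac{32}{105}x^3$ for $x\leq1$ and $\frac23-\frac2{5x^2}+\frac8{35x^4}$ for $x\geq1$. Since $\Psi$ is continuous, we can again treat the two ranges separately.

For $x\leq1$, put $t=1\mp2xz$ in the two integrals of Eq.~\Eq{Ix}. Define $\bar z=1-z$, $s=2/(u+1)<1$ and $Q(a)=1+3a+4a^2+2a^3$. Then
\[
\frac{\Psi}{x}=4sx\left[\int_0^1dz\,z^2\bar z\,\frac{1-xz}{1-sxz}\,Q(x\bar z)\right]_{\rm odd},
\]
where the subscript selects the part odd in $x$. We expand
\[
\frac{1-xz}{1-sxz}=(1-s)\sum_{m\geq1}s^{m-1}\left[1-(xz)^m\right].
\]
It follows that $\Psi/x$ is a sum, with positive weights, of the polynomials $\frac1{10}x^2+\frac2{105}x^4-r_m(x)$, where $r_m=x\,[\int_0^1dz\,z^2\bar z\,(xz)^mQ(x\bar z)]_{\rm odd}$. The integrals are beta functions. For odd $m$,
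\[
r_m'=\frac{(m+1)\,x^m}{(m+3)(m+4)}+\frac{24\,x^{m+2}}{(m+4)(m+5)(m+6)}\,,
\]
while for even $m$
\begin{align*}
r_m'={}&\frac{6(m+2)\,x^{m+1}}{(m+3)(m+4)(m+5)}\\
&+\frac{48\,x^{m+3}}{(m+3)(m+5)(m+6)(m+7)}\,.
\end{align*}
None of these coefficients exceeds $4/35$. Each polynomial thus has a derivative of at least
\[
\frac x5+\frac{8x^3}{105}-\frac4{35}(x+x^3)=\frac{9x-4x^3}{105}>0\,.
\]

For $x\geq1$, put $X=2x\geq2$ and write $\Psi/x=(J_1-J_2)/(4X^3)$, where $J_1$ and $J_2$ are the two integrals in Eq.~\Eq{Ix}. We must show that $\mathcal DJ_1>\mathcal DJ_2$, with $\mathcal D:=X\partial_X-3$. First,
\[
\mathcal DJ_1=\int_{-1}^1dt\,\frac{P\,g}{u+t}\,,\qquad g:=(t+X)^3(X-3t)+3\,.
\]
The function $g$ is positive for $t\leq0$ and decreases for $t>0$, because $\partial_tg=-12t(t+X)^2$. It changes sign at most once, at some $t_0\leq1$; if it does not, set $t_0=1$. Then $g/(u+t)\geq g/(u+t_0)$ on the whole interval. Since $P\geq0$ and the polynomial $\int_{-1}^1 Pg\,dt$, displayed next, is positive,
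\[
(u+1)\,\mathcal DJ_1\geq\frac43X^4-\frac85X^2+\frac{32}{35}X+\frac{128}{35}\,.
\]
In $J_2$, set $t=X+y\geq1$ with $|y|\leq1$. The derivative of $1/(u+t)$ contributes negatively, so
\[
\mathcal DJ_2\leq\int_{-1}^1dy\,(1-y^4)\,\frac{XP'-3P}{u+t}\,.
\]
The numerator equals $(t-1)(X+3-3ty)$. It is at most $X(X+3)$ for $y\geq0$ and at most $(X-1)(4X+3)$ for $y\leq0$. Hence $(u+1)\,\mathcal DJ_2\leq\frac45(5X^2+2X-3)$, and
\[
(u+1)\,\mathcal D(J_1-J_2)\geq\frac43X^4-\frac{28}5X^2-\frac{24}{35}X+\frac{212}{35}\,.
\]
The right-hand side equals $76/21$ at $X=2$ and increases for $X\geq2$. This completes the proof.

Superluminal gravitons thus make the phase velocity of every fermion grow with momentum. A neutrino of energy $E$ can then split, $\nu\to\nu\nu\bar\nu$, into nearly collinear particles with momentum fractions $z_1+z_2+z_3=1$. Neutrino masses are negligible here, and the energy available for transverse motion is
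\be
\Delta=\delta E_f(E)-\sum_i\delta E_f(z_iE)\,.
\ee
Any term linear in $p$, induced or bare, cancels in $\Delta$. By the property just proved, $\Phi$ and $\Psi$ each contribute a nonnegative amount at every $k$. We get a lower bound by keeping only $\Phi$ and only $k>E$. We use the identities $1-\sum z_i^3=3\prod(1-z_i)$ and $1-\sum z_i^5=5(1-\sum_{i<j}z_iz_j)\prod(1-z_i)$, which imply $1-\sum z_i^5\leq\frac53(1-\sum z_i^3)$. For $x\leq1$, Eq.~\Eq{Phi} then gives
\[
\Phi(x)-\sum_i\Phi(z_ix)\geq\frac{2x^3}{5}\left(1-\frac{x^2}{3}\right)\Big(1-\sum_iz_i^3\Big).
\]
Inserting this in Eq.~\Eq{exact}, and using $1-1/u\leq1$ in the negative term, we find
\be\label{Dmin}
\Delta\geq\frac{2GE^3}{5\pi}\left[\cN(E)-\frac16\right]\Big(1-\sum_iz_i^3\Big).
\ee

We compute the rate in the collinear approximation of Ref.~\cite{CCRR}, but for a general $\Delta(z_i)$. Label the antineutrino by 3. Let $\theta_3$ be its angle to the parent and $\theta_{12}$ the angle between the two neutrinos. The squared Fermi amplitude, summed over flavors, is $32G_F^2Ep_1p_2p_3\theta_{12}^2\theta_3^2$. Half of it comes from the same-flavor channel, including the symmetry factor. The transverse energy is $\varepsilon_1+\varepsilon_2$, where
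\begin{align*}
\varepsilon_1&=\tfrac12\kappa_1\theta_{12}^2\,,& \kappa_1&=p_1p_2/(p_1+p_2)\,,\\
\varepsilon_2&=p_3^2\theta_3^2/(2\kappa_2)\,,& \kappa_2&=p_3(1-z_3)\,.
\end{align*}
The transverse measure is $4\pi^2\kappa_1\kappa_2\,d\varepsilon_1d\varepsilon_2$, so the integral of $\theta_{12}^2\theta_3^2\,\delta(\Delta-\varepsilon_1-\varepsilon_2)$ is $\frac83\pi^2(1-z_3)^2\Delta^3$. With the standard phase-space factors,
\be\label{rate}
\Gamma\geq\frac{G_F^2E^2}{6\pi^3}\int dz_1dz_2\,(1-z_3)^2\Delta^3\,.
\ee
We wrote an inequality because the Fermi amplitude is itself of order $\Delta/E$, so Lorentz-violating corrections to the vertex can compete with it \cite{BL}. At leading order these corrections are evaluated at zero angles, whereas the Fermi amplitude changes sign when the relative transverse momentum of particles 1 and 2 is reversed. The interference integrates to zero, and the corrections can only raise the rate.

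The remaining integral is
\[
\int dz_1dz_2\,(1-z_3)^2\Big(1-\sum_iz_i^3\Big)^3=\frac{474}{5005}\,.
\]
For a purely cubic $\delta E_f$, Eq.~\Eq{rate} therefore reproduces the width of Refs.~\cite{CCRR,CCR} up to a factor $4/3$, which arises because those works count three equal flavor channels. Combining Eqs.~\Eq{Dmin} and \Eq{rate}, the number of decay lengths in a distance $L$ is
\be\label{tau}
\Gamma L\geq0.39\left[\cN(E)-\frac16\right]^3\left(\frac{E}{220\PeV}\right)^{11}\frac{L}{1\,\text{Mpc}}\,.
\ee

The event KM3-230213A has $E=220^{+570}_{-110}\PeV$ \cite{KM3} and has already been used to constrain Lorentz violation in the neutrino sector itself \cite{KM3LV,Sat,CCR}. Following Refs.~\cite{KM3LV,CCR}, we require $\Gamma L<10$. At the central energy, any extragalactic origin ($L\geq1\,\text{Mpc}$) gives $\cN<3.2$. At $E=110\PeV$, one gets $\cN<5$ for $L\geq0.5\,\text{Gpc}$. We adopt the weaker value as our second sum rule:
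\be\label{sum2}
\int_{220\PeV}^{\infty}\frac{dk}{k}\left(1-\frac{k}{\om}\right)<5\,.
\ee
In words, the graviton can be strongly superluminal over at most about two decades of momentum above $220\PeV$.

Let us apply this to the power law \Eq{power} with $b=+1$, now assumed to hold up to the largest momentum $K_*$ allowed by (C). Writing $U=u(K_*)$, we have $K_*=\Mpl/\sqrt U$. Since $dk/k=2u\,du/[n(u^2-1)]$,
\be
\cN(E)=\frac2n\ln\frac{1+U}{1+u(E)}\,.
\ee
Take $1\leq n\leq2$ and $K_*\geq10^{11}\GeV$. From $u(E)\leq1+U(E/K_*)^{n/2}$ and Eq.~\Eq{sum2},
\[
1+U<\frac{2}{e^{-5n/2}-(E/K_*)^{n/2}}\,.
\]
This gives $U<450$, and hence $K_*>10^{17}\GeV$. Inserting the new value in the same inequality, we obtain $U<2e^{5n/2}$. Finally, $M>K_*U^{-2/n}$ implies
\be\label{main3}
M>\Mpl\left(2e^{5n/2}\right)^{-\frac12-\frac2n}>4\times10^{14}\GeV\,.
\ee
Without tuned speeds, the same extrapolation in Eq.~\Eq{main2} gives $M>10^{26}\GeV$, which is a quantitative form of the naturalness problem of Ref.~\cite{Col}.

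The condition $K_*\geq10^{11}\GeV$ is also what allows one to use Eq.~\Eq{main} for an unbounded power law. For $n\leq3/2$ it is guaranteed by the gravitational-wave limits, since it holds whenever $M>2\eV$. For $n=2$ it requires $M>0.2\,\text{MeV}$. Between this value and Eq.~\Eq{gw}, the power law becomes strongly coupled too early for Eq.~\Eq{main} to apply. In that window one still has $K_*\simeq(\Mpl^2M)^{1/3}>5.5\times10^8\GeV$ and $\cN\simeq\ln(K_*/E)>0.9$. By Eq.~\Eq{tau}, the window is closed if the neutrino had its central energy and traveled more than $100\,\text{Mpc}$.

Electroweak running, which we have neglected, corrects the integrands by terms of relative order $(\alpha_W/\pi)\ln(k/m_W)$, that is, by tens of percent. This hardly affects Eq.~\Eq{main}, because a relation with $M\ll K$ violates Eq.~\Eq{sum1} by more than a factor of 10. Equation \Eq{main3} depends exponentially on the right-hand side of Eq.~\Eq{sum2} and should be read as an order of magnitude.

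We now turn to the full dispersion relation of Ref.~\cite{AC},
\begin{align}
\om^2={}&k^2\left(1+b_n\frac{k^n}{M^n}\right)\text{sech}^2\frac kM\nonumber\\
&+\beta M^2\tanh^2\frac kM\,\ln\left(1+\frac{k^2}{\beta M^2}\right),\label{interp}
\end{align}
whose logarithmic tail is designed to reproduce the entropy-area law \cite{Pad}. It violates (B), but for this very reason the Cherenkov argument of Ref.~\cite{MN} applies to it even when $b_n>0$. For $u<1$, the pole at $t=-u$ enters the first integral in Eq.~\Eq{Ix}. The imaginary part of $\Sigma_f$ gives the graviton emission rate
\be
\Gamma_g=\frac{G}{16E^2}\int dk\,\frac{(1-u^2)^2}{u}\left[(2E-\om)^4-k^4\right],
\ee
where the integral runs over the modes with $u<1$ and $k+\om<2E$. Take $|b_n|\leq1$, $0<n\leq2$ and $0<\beta\leq1$, with $\om^2>0$. For $k\geq4M$, Eq.~\Eq{interp} gives $u^2\leq17\,\text{sech}^24+\frac1{16}\ln17<\frac14$. If $E\geq8M$, the interval $E/2<k<E$ alone yields $\Gamma_g>GE^3/8$. At $100\PeV$ this is a decay length below one meter. The arrival of KM3-230213A therefore requires
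\be
M\gtrsim10^7\GeV
\ee
in Eq.~\Eq{interp}, for both signs of $b_n$ and throughout $0<n\leq2$. This is a tree-level bound.

To summarize, confining a modified dispersion relation to the graviton does not shield it from high-energy astrophysical data. Under assumptions (A)--(C), any such relation obeys the sum rules \Eq{sum1} and \Eq{sum2}. If the modification persists up to cosmic-ray momenta, then $M>10\,\text{TeV}$ holds by about seven orders of magnitude or more for every $n>0$. This includes the values $n=1$ and $n=2$ usually associated with quantum gravity, which lie outside the range \Eq{old}.

These results do not replace the direct limits \Eq{gw}, which need no extrapolation in momentum. A model can evade Eq.~\Eq{main} by returning to the light cone or becoming strongly coupled below $10^{11}\GeV$, or by turning subluminal at still higher momenta. It can also modify the constraint sector, as in Ref.~\cite{PS}, or add Lorentz violation to matter. In the last case, tuning the limiting speeds is not enough to evade Eq.~\Eq{sum2}, and higher-derivative terms are needed. Because the rate \Eq{tau} grows as $E^{11}$, a single neutrino of higher energy or known distance would tighten that sum rule considerably.

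\end{document}
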